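# Fractional bistable equations in wide epigraphs and chains of ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider positive bounded solutions of $(-\Delta)^su=f(u)$ in a domain $\Omega\subset\mathbb R^d$, with $u=0$ outside $\Omega$. For bistable $f$, Berestycki, Graham, Wei and Wu proved uniqueness in Lipschitz epigraphs bounded from below, and left open whether it fails without that bound. We show that it fails for all $s\in(0,1)$, all $d\ge2$ and every bistable $f$ whenever $\Omega$ contains a cone of aperture greater than $\pi$. There are then uncountably many solutions, each close to an infinite chain of ground states. The ground states are not assumed to be unique or nondegenerate. The construction also gives entire solutions with three ends.

## 1. Introduction and main results

### 1.1. The fractional bistable equation in epigraphs

Let $d\ge 2$ and $0<s<1$. We study the problem
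$$(-\Delta)^su=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^d\setminus\Omega. \tag{1.1}$$
Solutions are bounded and continuous in $\mathbb R^d$, and satisfy the equation in the sense of distributions. The model nonlinearity is $f(u)=u(1-u)(u-\theta)$ with $0<\theta<1/2$.

Suppose that $\Omega=\{x_d>\varphi(x_1,\dots,x_{d-1})\}$ with $\varphi$ Lipschitz. For monostable $f$ there is a unique solution, and it increases in $x_d$. This is due to Berestycki, Caffarelli and Nirenberg [2] for $s=1$, and to Dipierro, Soave and Valdinoci [15] for $s<1$.

For bistable $f$ the shape of $\Omega$ at infinity matters. When $s=1$, Berestycki, Graham and Wei [3] proved uniqueness if $\varphi$ is bounded from below. Under additional conditions, they found infinitely many solutions when $\Omega$ contains a cone of aperture greater than $\pi$.

Berestycki, Graham, Wei and Wu [4, Theorem 1.2] extended the uniqueness statement to $s<1$. Their result is the following.

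*Let $f\in C^{1,\alpha}_{loc}$, $\alpha>(1-2s)_+$, be bistable with nondegenerate roots and $\int_0^1f>0$. If $\varphi$ is Lipschitz and bounded from below, then (1.1) has exactly one solution, and it increases in $x_d$.*

They leave open whether uniqueness fails when $\varphi$ is unbounded from below. We answer this question here.

### 1.2. Chains of ground states

A *ground state* will mean a positive, radially nonincreasing solution of $(-\Delta)^sQ=f(Q)$ in $\mathbb R^d$ which tends to zero at infinity.

For $s=1$, ground states placed far apart along a line give the periodic solutions of Dancer [11]. Malchiodi [18] joined three such half-chains, and the solutions of [3] are also of this Delaunay type. For $s<1$, Dávila, del Pino and Wei [12] glued finitely many ground states of a power nonlinearity, using the nondegeneracy theorem of Frank, Lenzmann and Silvestre [16].

Two difficulties arise in our setting. First, we know of no nondegeneracy theorem for a general bistable $f$. Second, ground states decay like $|x|^{-d-2s}$, so an infinite chain is not governed by nearest neighbours.

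We replace the linear theory by a degree count. The use of a nonzero local degree to superpose solutions appears, for periodic equations, in Ackermann [1]. We then remove the Lagrange multipliers by testing against translations, as in del Pino, Kowalczyk and Wei [14]. Here the resulting identity is applied to all the bumps on one side of a hyperplane at once.

### 1.3. Main results

We assume
$$f\in C^1[0,1],\quad f(0)=f(1)=0,\quad f'(0)<0,\quad f'(1)\le0,\quad \int_0^1f>0,$$
$$\int_0^zf\ne0\quad\text{for every zero }z\in(0,1)\text{ of }f. \tag{H}$$
Every bistable nonlinearity of [4] satisfies (H).

The open set $\Omega$ is assumed to have an exterior cone at each boundary point, and to satisfy the following condition.

**(A)** *There are a unit vector $e$ and $\kappa>0$ such that, for every $D>0$, $\Omega$ contains a translate of $\{x:\operatorname{dist}(x,\mathbb Re)<4\kappa(D+|x\cdot e|)\}$.*

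Condition (A) holds if $\Omega$ contains a circular cone of aperture greater than $\pi$. It also holds for a Lipschitz epigraph as soon as $\varphi(te)\le C-c|t|$ along one horizontal line, with $c>0$. In both cases it suffices to take $\kappa$ small and to translate far enough upwards.

**Theorem 1.** *Assume (H) and (A). Then (1.1) has uncountably many solutions with $0<u<1$ in $\Omega$ which are not monotone in any direction.*

*More precisely, there are $0<a<\bar a$ such that for every large $L$ there exist such a solution $u$, points $\xi_j\in\Omega$ and ground states $Q_j$, $j\in\mathbb Z$, with*
$$aL\le(\xi_{j+1}-\xi_j)\cdot e\le\bar aL,\qquad \Big\|u-\sum_jQ_j(\cdot-\xi_j)\Big\|_\infty\to0\quad\text{as }L\to\infty .$$

Together with the theorem of [4] quoted above, this decides the problem in all circular cones.

**Corollary.** *Let $f$ be bistable in the sense of [4], and let $\Omega=\{x_d>|x|\cos\vartheta\}$ with $0<\vartheta<\pi$. Then (1.1) has exactly one solution if $\vartheta\le\pi/2$, and uncountably many if $\vartheta>\pi/2$.*

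**Theorem 2.** *Let $f(u)=u^q-u$ with $1<q<\frac{d+2s}{d-2s}$, and assume (A). Then the conclusions of Theorem 1 hold, except for the bound $u<1$.*

The same argument gives a nonlocal counterpart of the solutions of [18].

**Theorem 3.** *Let $f$ be as in Theorem 1 or Theorem 2. There are $0<a<\bar a$ such that, for every large $L$, the equation has a positive bounded solution in $\mathbb R^d$ with the following property. It is uniformly $o(1)$-close, as $L\to\infty$, to a sum of infinitely many ground states centred on three coplanar rays at angles $2\pi/3$, with gaps between $aL$ and $\bar aL$ along each ray.*

## 2. The Green operators

Throughout the paper we set
$$\beta=d+2s>2,\qquad \omega(x)=(1+|x|)^{-\beta}.$$

Let $p_t$ be the heat kernel of $(-\Delta)^s$, and let $G_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$. By [6], $p_t(z)$ is comparable to $\min\{t^{-d/2s},t|z|^{-\beta}\}$, and $|z|^\beta p_t(z)/t$ tends to a positive constant as $|z|\to\infty$. By [8], $-\nabla p_t(z)$ equals $2\pi z$ times the heat kernel in dimension $d+2$.

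Hence $G_\lambda$ is positive and strictly radially decreasing, has integral $1/\lambda$, and satisfies
$$G_\lambda(z)+|z||\nabla G_\lambda(z)|\le C\min\{|z|^{2s-d},|z|^{-\beta}\}, \tag{2.1}$$
$$\nabla G_\lambda(z)=-(\gamma_\lambda+o(1))\,z\,|z|^{-\beta-2}\quad\text{as }|z|\to\infty,\qquad\gamma_\lambda>0. \tag{2.2}$$
In particular,
$$K*\omega\le C\omega\quad\text{when $K$ is }\omega,\ G_\lambda\text{ or }|z||\nabla G_\lambda|. \tag{2.3}$$

Let $G^\Omega_\lambda$ be the resolvent of the stable process killed on leaving $\Omega$. We use the following standard facts [7].

* These operators obey the resolvent identity, and their kernels satisfy $0<G^\Omega_\lambda(x,y)\le G_\lambda(x-y)$ in $\Omega\times\Omega$.
* For bounded $\sigma$, the function $v=G^\Omega_\lambda\sigma$ is continuous in $\mathbb R^d$, vanishes outside $\Omega$, and solves $(-\Delta)^sv+\lambda v=\sigma$ in $\Omega$.
* (Hunt's formula.) If $\sigma\in L^1\cap L^\infty$ vanishes outside $\Omega$, there is a measure $\mu$ on $\mathbb R^d\setminus\Omega$, linear in $\sigma$, such that
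$$G_\lambda^\Omega\sigma=G_\lambda*(\sigma-\mu),\qquad G_\lambda*|\mu|\le G_\lambda*|\sigma| . \tag{2.4}$$

**Lemma 2.1.** *Let $0<\lambda<\Lambda$ and let $\nu$ be a nonnegative measure. If a bounded function $v\ge0$ satisfies $v\le G_\Lambda*((\Lambda-\lambda)v+\nu)$, then $v\le G_\lambda*\nu$.*

*Proof.* Iterate the inequality and use $\sum_{i\ge0}(\Lambda-\lambda)^iG_\Lambda^{*(i+1)}=G_\lambda$. The remainder after $i$ steps is at most $(1-\lambda/\Lambda)^i\|v\|_\infty$. ∎

## 3. Approximation of the solution and preliminary discussion

### 3.1. Splitting the nonlinearity

Let $m=-f'(0)$. Extend $f$ to a $C^1$ function on $\mathbb R$ with bounded derivative, so that $f(u)=-mu$ for $u\le0$, $f<0$ on $(1,\infty)$, and $f(+\infty)=-\infty$. Fix $\delta>0$ such that $f'\le-m/2$ on $(-\infty,2\delta]$.

Choose a smooth function $k$ with
$$k=0\text{ on }(-\infty,\delta],\qquad 0<k'\le\|f'\|_\infty+m\text{ on }(\delta,\infty),$$
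and with equality in the upper bound on $[2\delta,\infty)$. Put $\Lambda=2\|f'\|_\infty+2m$ and
$$F(u)=f(u)+\Lambda u,\qquad F_0=F-k,\qquad g(u)=f(u)-k(u)+mu .$$
Then
$$m\le F_0'\le\Lambda-m/2,\qquad g(0)=g'(0)=0 .$$

For bounded $\rho$, the contraction principle gives a unique bounded solution $u=N_\Omega(\rho)$ of
$$u=G^\Omega_\Lambda\big(F_0(u)+\rho\big).$$
It is nonnegative if $\rho$ is. By Lemma 2.1 and the resolvent identity,
$$|N_\Omega(\rho)-N_\Omega(\tilde\rho)|\le G_{m/2}*|\rho-\tilde\rho|,\qquad u=G^\Omega_m\big(\rho+g(u)\big). \tag{3.1}$$
We write $N=N_{\mathbb R^d}$, $G=G_m$ and $\gamma=\gamma_m$.

To solve (1.1) it is enough to achieve $\rho=k(u)$ with $\rho\not\equiv0$. The advantage of this form is that $k(u)$ vanishes wherever $u\le\delta$, so the unknown is supported near the bumps.

### 3.2. A single bump

For a radius $R$ to be chosen, let $X=C(\bar B_R)$, its elements being extended by zero. Define
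$$b(\rho)=\int y\,\rho(y)\,dy,\qquad T(\rho)(x)=k\big(N(\rho)(x)-x\cdot b(\rho)\big),\quad x\in\bar B_R .$$
The map $T:X\to X$ is continuous and compact. The term $x\cdot b(\rho)$ pushes a displaced bump back to the origin, and $b(\rho)$ will play the role of a Lagrange multiplier.

The *mass* of a bump is
$$M(\rho)=\int\big(\rho+g(N(\rho))\big)=m\int N(\rho).$$

### 3.3. The tension of a chain

By (2.2), two distant bumps attract each other with a force of order $|\xi-\tilde\xi|^{-\beta-1}$. If we asked for the force on each bump to vanish, we would have to sum infinitely many errors. Instead we prescribe the total force transmitted across each gap. These equations are of order zero in the gaps, so a uniform bound on the errors suffices.

The boundary of $\Omega$ bends the chain by a small angle, and condition (A) leaves room for this.

## 4. The proof of Theorem 1

We give the proof here, based on three propositions which are proved in §§5–7.

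### 4.1. Step 1: the degree of the ground states

Let $X_e\subset X$ be the subspace of functions which are even in each of $x_2,\dots,x_d$. It is needed only for Theorem 3.

**Proposition 4.1.** *There are $R>1$ and a compact set $\mathcal G\subset X$ of nonzero fixed points of $T$ with the following properties.*

1. *Each $\rho\in\mathcal G$ equals $k(Q)$, where $Q=N(\rho)$ is a ground state and $Q\le\delta/2$ for $|x|\ge R-1$.*
2. *For small $\varepsilon$, the closure of the $\varepsilon$-neighbourhood $\mathcal O$ of $\mathcal G$ contains no other fixed point. The Leray–Schauder degree of $I-T$ is nonzero both in $\mathcal O$ and in $\mathcal O\cap X_e$.*

Using (3.1), we fix $\varepsilon$ so small that for $\rho\in\bar{\mathcal O}$,
$$N(\rho)\le\tfrac34\delta\ \text{ for }|x|\ge R-1,\qquad R\,|b(\rho)|\le\tfrac18\delta,\qquad 0<M_-\le M(\rho)\le M_+, \tag{4.1}$$
and so that $\int\rho$ and $N(\rho)(0)-\delta$ are bounded below by a positive constant. Since $T$ is compact, there is $\varepsilon_0>0$ with
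$$\|\rho-T(\rho)\|\ge\varepsilon_0\quad\text{on }\partial\mathcal O . \tag{4.2}$$

### 4.2. Step 2: the flux across a hyperplane

Fix constants $a,C_0>0$ and let $L$ be large. Consider a finite set $\Xi$ of centres, a point $z$, and a cutoff $\zeta\in C_c^\infty(\Omega)$. Put
$$w=\sum_{\xi\in\Xi}\omega(\cdot-\xi),\qquad E=\{\zeta\ne1\}.$$
In the conditions below, the subscript $1$ denotes the first coordinate.

* **(C1)** Distinct centres are at distance at least $aL$. Each slab $\{t\le x_1\le t+L\}$ contains at most $C_0$ centres.
* **(C2)** Every centre satisfies $|\xi_1-z_1|\ge\max\{aL/2,\ |\xi-z|/C_0\}$.
* **(C3)** We have $0\le\zeta\le1$, $|\nabla\zeta|\le1$ and $\operatorname{dist}(\operatorname{supp}\zeta,\mathbb R^d\setminus\Omega)\ge2$. Moreover $\zeta=1$ on each ball $B_{aL/4}(\xi)$, and
$$\sup_Ew\le L^{-\beta},\qquad\int_Ew^2\le L^{-\beta-2}.$$

Let $\Xi_-$ and $\Xi_+$ be the sets of centres with $\xi_1<z_1$ and $\xi_1>z_1$ respectively. Given profiles $\rho_\xi\in\bar{\mathcal O}$, set
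$$\rho=\sum_\xi\rho_\xi(\cdot-\xi),\qquad u=N_\Omega(\rho),\qquad\sigma=\rho+g(u),\qquad H=G*\sigma-u .$$
The equations for the profiles will be
$$\rho_\xi(x)=k\big(u(\xi+x)-x\cdot b(\rho_\xi)\big),\qquad x\in\bar B_R,\ \xi\in\Xi. \tag{4.3}$$

Fix a smooth function $\eta_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-\frac14]$ and to $0$ on $[\frac14,\infty)$. Let $\eta(x)=\eta_0\big((x_1-z_1)/(aL)\big)$, $\phi=\eta\zeta$ and $\Gamma(u)=\int_0^ug$. We define
$$\mathcal B_\phi(\sigma)=\frac12\iint\big(\phi(x)-\phi(y)\big)\sigma(x)\sigma(y)\nabla G(x-y)\,dx\,dy,$$
$$\mathcal F=\mathcal B_\phi(\sigma)+\int\Gamma(u)\nabla\phi-\int\phi\,\sigma\,\nabla H .$$
We call $\mathcal F$ the *flux* at $z$.

**Proposition 4.2.** *Assume (C1)–(C3). The following statements hold as $L\to\infty$, uniformly in all the data and in the number of centres.*

**(a)** *We have $|u|\le Cw$, and $|u-N(\rho_\xi)(\cdot-\xi)|\le CL^{-\beta}$ in $B_{aL/4}(\xi)$. Outside these balls, $w\le CL^{-\beta}$.*

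**(b)** *The flux satisfies*
$$\mathcal F=\gamma\sum_{\xi\in\Xi_-,\ \tilde\xi\in\Xi_+}M(\rho_\xi)M(\rho_{\tilde\xi})\frac{\tilde\xi-\xi}{|\tilde\xi-\xi|^{\beta+2}}+o(L^{-\beta-1}).$$

**(c)** *If (4.3) holds, then $\displaystyle\mathcal F=\sum_{\xi\in\Xi_-}b(\rho_\xi)\int\rho_\xi$.*

*For fixed $L$ and $\zeta$, both $u$ and $\mathcal F$ depend continuously on the profiles, the centres and $z$. The functions $u$ are equicontinuous on compact subsets of $\Omega$.*

### 4.3. Step 3: adjusting the gaps

Take $e=e_1$ and write $x=(x_1,x')$. We may assume that $\kappa\le1/4$ and, after a translation, that
$$\Omega\supset\Sigma_{4\kappa},\qquad\text{where }\ \Sigma_t=\{|x'|<t(D+|x_1|)\}.$$
The number $D$ will be chosen large in terms of $L$.

Given gaps $\ell_J=(\ell_{J,1},\ell_J')\in\mathbb R^d$ for $-n\le J<n$, set $P_0=0$ and $P_{J+1}=P_J+\ell_J$. For masses $M_j\in[M_-,M_+]$ and $\tau\in[0,1]$, define
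$$S_J^\tau=\sum_{-n\le i\le J<j\le n}\tau_{ij}M_iM_j\frac{P_j-P_i}{|P_j-P_i|^{\beta+2}},$$
where $\tau_{ij}=1$ if $j=i+1$, and $\tau_{ij}=\tau$ otherwise.

**Proposition 4.3.** *There are $0<a<\bar a$ and $\varepsilon_1>0$, independent of $n$, $\tau$ and the masses, with the following property. Suppose that for all $J$,*
$$\ell_{J,1}>0,\qquad|\ell_J'|\le\kappa\ell_{J,1},\qquad|S_J^\tau-e_1|\le\varepsilon_1 .$$
*Then every $\ell_J$ belongs to $\mathcal P=\{\ell:\ a<\ell_1<\bar a,\ |\ell'|<\kappa\ell_1\}$.*

For gaps in $\bar{\mathcal P}$, we take the centres $\xi_j=LP_j$, $|j|\le n$. Conditions (C1) and (C2) hold, with $C_0$ independent of $n$ and $L$, when $z$ is the midpoint of $\xi_J$ and $\xi_{J+1}$.

To obtain (C3), let $S=D+2\bar aL(n+1)$. Choose $\zeta$ equal to $1$ on $\Sigma_{2\kappa}\cap\{|x_1|\le S\}$ and supported in $\Sigma_{3\kappa}\cap\{|x_1|\le2S\}$, with $|\nabla\zeta|\le C/D$. The centres lie in the cone $\{|x'|\le\kappa|x_1|\}$, so for $x\in E$ we have
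$$|x-\xi_j|\ge c\,(D+|x|+L|j|).$$
Hence $w\le C(D+|x|)^{1-\beta}$ on $E$, and $\int_Ew^2\le CD^{-4s}$. Thus (C3) holds for $D\ge D(L)$, independently of $n$.

Write $\rho_j=\rho_{\xi_j}$, and let $\mathcal F_J$ be the flux at the midpoint of $\xi_J$ and $\xi_{J+1}$. We solve (4.3) together with
$$\gamma^{-1}L^{\beta+1}\mathcal F_J=e_1,\qquad -n\le J<n, \tag{4.4}$$
in the open set $\mathcal O^{2n+1}\times\mathcal P^{2n}$. By Proposition 4.2, this system is a compact perturbation of the identity. We compare it with the system
$$\rho_j=T(\rho_j),\qquad S^1_J=e_1,\qquad\text{with }M_j=M(\rho_j). \tag{4.5}$$

Take $L$ large, independently of $n$. By parts (a) and (b) of Proposition 4.2, the equations of the two systems differ by less than $\varepsilon_0$ in each profile equation, and by less than $\varepsilon_1$ in each gap equation. By (4.2) and Proposition 4.3, the linear homotopy between them has no zero on the boundary.

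Next, in (4.5), replace $S^1_J$ by $S^\tau_J$ and $M_j$ by $\tau M(\rho_j)+(1-\tau)M_-$. Again no zero reaches the boundary. At $\tau=0$ the system decouples into
$$\rho_j=T(\rho_j),\qquad M_-^2\,\ell_J|\ell_J|^{-\beta-2}=e_1 .$$
Each gap equation has exactly one solution. It is nondegenerate, and it lies in $\mathcal P$ by Proposition 4.3. By Proposition 4.1 and the product formula, the degree is nonzero. Therefore (4.3)–(4.4) has a solution for every $n$.

### 4.4. Step 4: conclusion

By Proposition 4.2(c) and (4.4),
$$b(\rho_j)\int\rho_j=\mathcal F_j-\mathcal F_{j-1}=0\qquad\text{for }|j|<n .$$
Thus only the two end bumps can carry a multiplier. By (4.1) and Proposition 4.2(a), $u<\delta$ outside the balls $B_{R-1}(\xi_j)$. It follows that $\rho=k(u)$ outside the two end balls.

Now let $n\to\infty$. Along a subsequence every centre converges, and $u$ converges locally uniformly in $\Omega$. The end balls leave every compact set. By dominated convergence, the limit satisfies
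$$u=G_\Lambda^\Omega F(u),\qquad u\ge0,\qquad u(\xi_0)>\delta .$$
Hence $u$ solves (1.1).

If $\bar u=\sup u$, then $\Lambda\bar u\le F(\bar u)$. This gives $f(\bar u)\ge0$, so $\bar u\le1$. The integral equation then gives $u<1$, because $u\le\delta$ on an open subset of $\Omega$.

We also have $\|\rho_j-T(\rho_j)\|\le CL^{-\beta}$. By compactness, $\operatorname{dist}(\rho_j,\mathcal G)\to0$ as $L\to\infty$, uniformly in $j$. Together with Proposition 4.2(a), this gives the stated approximation by ground states. Since $u(\xi_0)>\delta\ge u$ on $\partial B_R(\xi_0)$, the solution is not monotone in any direction.

Finally, apply (A) with $2D$ in place of $D$. We may then repeat the construction with $\xi_0=y$ for any $|y|<1$. The equation $b(\rho_0)=0$ says that $y$ is the barycentre of $k(u)\mathbf 1_{B_R(0)}$. Different points $y$ therefore give different solutions. ∎

## 5. The single bump: proof of Proposition 4.1

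We add a forcing term and count the solutions by a homotopy, following the scheme of [13].

### 5.1. Symmetry

The first lemma uses moving planes in integral form [10], with the small-measure argument of [5].

**Lemma 5.1.** *Let $h\in X$ be nonnegative and radially nonincreasing, and let $\rho=T(\rho)+h$ with $\rho\ne0$. Then $b(\rho)=0$, and $u=N(\rho)$ is radially nonincreasing.*

*Proof.* Write $b=b(\rho)$ and fix a unit vector $e$ with $b\cdot e\ge0$. For $\lambda\ge0$, let $\Pi_\lambda=\{x\cdot e>\lambda\}$ and let $x^\lambda$ be the reflection of $x$ across $\partial\Pi_\lambda$. Set $v_\lambda(x)=u(x^\lambda)-u(x)$ in $\Pi_\lambda$. With $\Psi=F_0(u)+\rho$, we have
$$v_\lambda(x)=\int_{\Pi_\lambda}\big(G_\Lambda(x-y)-G_\Lambda(x-y^\lambda)\big)\big(\Psi(y^\lambda)-\Psi(y)\big)\,dy, \tag{5.1}$$
and the kernel is positive.

For $y\in\Pi_\lambda$ we have $|y^\lambda|\le|y|$ and $b\cdot y^\lambda\le b\cdot y$. Since $k$ is nondecreasing and Lipschitz,
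$$\rho(y^\lambda)-\rho(y)\ge-Cv_\lambda^-(y)\mathbf 1_{B_R}(y). \tag{5.2}$$
By (5.1), (5.2) and Lemma 2.1,
$$v_\lambda^-\le C\,G_{m/2}*(v_\lambda^-\mathbf 1_{B_R}).$$
Consequently $v_\lambda\ge0$ whenever $B_R\cap\{v_\lambda<0\}$ has sufficiently small measure. In particular this holds for $\lambda\ge R$. Also, by (5.1), if $v_\lambda\ge0$ then either $v_\lambda>0$ or $v_\lambda\equiv0$.

We claim that $v_\lambda\equiv0$ is impossible for $\lambda>0$. By (5.1) and (5.2), it would make $\rho$ symmetric about $\partial\Pi_\lambda$, so that $b\cdot e=\lambda\int\rho>0$. Then $b\cdot y^\lambda<b\cdot y$ in $\Pi_\lambda$. Since $k$ is strictly increasing on $[\delta,\infty)$, the equality $\rho(y^\lambda)=\rho(y)$ forces $T(\rho)$ to vanish at both points. Hence $\rho=h$ and $b=0$, a contradiction.

If $v_\lambda>0$, the small-measure criterion applies to all nearby planes. The plane can therefore be moved to the origin, and $v_\lambda\ge0$ for all $\lambda\ge0$. Then (5.2) with $\lambda=0$ gives $b\cdot e\le0$. If $b\neq0$, the choice $e=b/|b|$ gives a contradiction. So $b=0$, every direction $e$ is admissible, and the lemma follows. ∎

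### 5.2. A priori estimates

Fix a continuous, radially nonincreasing function $h$ supported in $B_1$, with $0\le h\le h(0)=1$. Consider bounded, radially nonincreasing solutions of
$$u=G_\Lambda*\big(F(u)+th\big),\qquad u\ge0,\qquad u(\infty)=0. \tag{5.3}$$

**Lemma 5.2.** *There is $t_0>0$ such that (5.3) has no solution for $t=t_0$. There are $C_1$ and $R_0$ such that every solution with $0\le t\le t_0$ satisfies $u\le C_1$, and $u\le\delta/2$ for $|x|\ge R_0$.*

*Proof.* *Nonexistence.* Minimize
$$\tfrac12\langle(-\Delta)^s\psi,\psi\rangle-\int\!\!\int_0^{\psi}f$$
among functions $\psi\in H^s(\mathbb R^d)$ vanishing outside $B_r$. For $\psi=\min\{1,(r-|x|)_+\}$, the first term is $o(r^d)$, while the second is $-|B_r|\int_0^1f+o(r^d)$. Hence the minimum is negative for large $r$.

By truncation there is a nonzero minimizer with $0\le\psi\le1$. It is continuous, and
$$\psi=G_\Lambda^{B_r}F(\psi)\le G_\Lambda*F(\psi).$$

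Choose $t_0$ so that $t_0\,G_\Lambda*h>1$ on $\bar B_r$. A solution with $t=t_0$ is positive and satisfies $u>\psi$. The set of $y$ for which $u>\psi(\cdot-y)$ is open. It is also closed, because $u\ge\psi(\cdot-y)$ implies
$$u\ge G_\Lambda*F(u)>G_\Lambda*F(\psi(\cdot-y))\ge\psi(\cdot-y).$$
So this set is all of $\mathbb R^d$, which contradicts $u(\infty)=0$.

*Bounds.* At the origin we have $\Lambda u(0)\le F(u(0))+t_0$. Thus $-f(u(0))\le t_0$, which gives the bound $C_1$.

If $R_0$ does not exist, there are solutions $u_i$ with $u_i(r_ie_1)=\delta/2$ and $r_i\to\infty$. A subsequence of $u_i(\cdot+r_ie_1)$ converges locally uniformly to a nonincreasing function $v(x_1)$ with $v(0)=\delta/2$. It satisfies $v=\bar G*V$ on $\mathbb R$, where $V=F(v)$ and $\bar G$ is the marginal of $G_\Lambda$, an even function. The limits of $v$ are zeros of $f$. Hence $v(+\infty)=0$ and $v(-\infty)=z\in(0,1]$.

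We now derive the balance condition for layers, known from [9]. Since $\bar G$ is even, Fubini's theorem gives $\int V\,dv=\int v\,dV$. The sum of these two integrals is $-\Lambda z^2$. Therefore
$$\int_0^zF=-\int V\,dv=\tfrac12\Lambda z^2 .$$
This means that $\int_0^zf=0$, contrary to (H). ∎

### 5.3. Computation of the degree

Take $R=R_0+2$, and let
$$\mathcal U=\big\{\rho\in X:\ \|\rho\|<k(C_1)+t_0+1,\ \ N(\rho)<\delta\text{ on }\partial B_R\big\}.$$
Suppose that $\rho\in\bar{\mathcal U}$ solves $\rho=T(\rho)+th$ with $0\le t\le t_0$. By Lemma 5.1, $b(\rho)=0$ and $u=N(\rho)$ is radially nonincreasing. Hence $k(u)=0$ outside $B_R$, and $u$ solves (5.3). Lemma 5.2 then shows that $\rho\in\mathcal U$ and $t<t_0$.

It follows that the degree of $I-T$ in $\mathcal U$ is $0$. Since $T$ vanishes near the origin, the origin is an isolated fixed point of index $1$. The remaining fixed points in $\mathcal U$ form a compact set $\mathcal G$ of total index $-1$. They have property 1 by Lemma 5.2. The same argument applies in $X_e$, which is invariant under $T$ and contains $h$. ∎

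## 6. The flux: proof of Proposition 4.2

### 6.1. Pointwise estimates

By (3.1) and (2.3), we have $|u|+|\sigma|\le Cw$. Since $\beta>d$ and the centres are $aL$-separated, the bumps other than the nearest one contribute at most $CL^{-\beta}$ to $w$. This gives the bound on $w$ in (a).

By (2.4), $H=G*\mu$ with $G*|\mu|\le Cw$. Since $G$ is bounded below on $B_1$, we get $|\mu|(B_1(y))\le Cw(y)$. The unit neighbourhood of $\operatorname{supp}\mu$ lies in $E$. Averaging over unit balls and using (2.1), we obtain
$$G_{m/2}*|\mu|+|\nabla H|\le C\,\omega*(w\mathbf 1_E)\qquad\text{on }\operatorname{supp}\zeta. \tag{6.1}$$

The resolvent identity gives $u=G_\Lambda*(F_0(u)+\rho-\mu)$. Subtracting the equation for $N(\rho_\xi)$ and applying Lemma 2.1, we find
$$|u-N(\rho_\xi)(\cdot-\xi)|\le G_{m/2}*\Big(\sum_{\tilde\xi\ne\xi}|\rho_{\tilde\xi}(\cdot-\tilde\xi)|+|\mu|\Big).$$
By (6.1) and (C3), the right side is at most $CL^{-\beta}$ in $B_{aL/4}(\xi)$. This proves (a).

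Equicontinuity follows from $u=G*\sigma-G*\mu$. Indeed, $\sigma$ is bounded, and $\nabla G*\mu$ is bounded on compact subsets of $\Omega$.

By (3.1), $u$ and $\sigma$ depend continuously on the data in $L^1$ and remain bounded, and $u$ is also continuous in $L^\infty$. Moreover $|\mathcal B_\phi(\sigma)|\le C\|\sigma\|_2^2$, while $\nabla H$ is linear in $\sigma$ and bounded by $C\|\sigma\|_1$ on $\operatorname{supp}\zeta$. Hence $\mathcal F$ is continuous.

### 6.2. The expansion of the flux

Write $w=w_-+w_+$ according to the splitting $\Xi=\Xi_-\cup\Xi_+$. If $\eta(x)\ne1$ and $\xi\in\Xi_-$, then (C2) gives
$$|x-\xi|\ge c\,(L+|\xi_1-z_1|+|x-z|).$$
Summing by means of (C1), we get $w_-(x)\le CL^{-1}(L+|x-z|)^{1-\beta}$. The same bound holds for $w_+$ where $\eta\ne0$. Since $2\beta-2>d$,
$$\int_{\{\eta\ne1\}}w_-^2+\int_{\{\eta\ne0\}}w_+^2\le CL^{d-2\beta}=CL^{-\beta-2s}. \tag{6.2}$$
Since $\beta>2$, we also have
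$$\sum_{\xi\in\Xi_-,\,\tilde\xi\in\Xi_+}|\xi-\tilde\xi|^{-\beta}\le CL^{-\beta}\sum_{i,j\ge1}(i+j)^{-\beta}\le CL^{-\beta}. \tag{6.3}$$

Let $K(y)=|y||\nabla G(y)|$. The function $\eta-\phi$ is Lipschitz with a uniform constant and vanishes outside $E$. Also $|\Gamma(u)|\le Cw^2$. Therefore (2.3), (6.1) and (6.2) give
$$|\mathcal F-\mathcal B_\eta(\sigma)|\le C\int_Ew^2+\frac CL\int_{\{0<\eta<1\}}w^2=o(L^{-\beta-1}).$$

Next we claim that
$$\iint|\eta(x)-\eta(y)|\,w(x)w(y)\,|\nabla G(x-y)|\,dx\,dy\le CL^{-\beta-1}. \tag{6.4}$$
We use the bound $|\eta(x)-\eta(y)||\nabla G(x-y)|\le CL^{-1}K(x-y)$.

* The terms containing $w_-(x)w_+(y)$ or $w_+(x)w_-(y)$ are controlled by $\omega*K*\omega\le C\omega$ and (6.3).
* In the term containing $w_-(x)w_-(y)$, one of the two points lies in $\{\eta\ne1\}$. By (2.3) and (6.2), this term is at most $CL^{-1}\int_{\{\eta\ne1\}}w_-^2\le CL^{-\beta-1-2s}$.
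* The term containing $w_+(x)w_+(y)$ is treated in the same way.

This proves (6.4).

Now put
$$\sigma_\xi=\big(\rho_\xi+g(N(\rho_\xi))\big)\mathbf 1_{B_{\sqrt L}},\qquad\sigma^0=\sum_\xi\sigma_\xi(\cdot-\xi).$$
Then $\int\sigma_\xi=M(\rho_\xi)+o(1)$ and $\int|\sigma_\xi|\le C$.

In the balls $B_{\sqrt L}(\xi)$, part (a) gives $|\sigma-\sigma^0|\le CL^{-\beta}\le CL^{-\beta/2}w$. Outside them, $w\le CL^{-\beta/2}$, and $\sigma=g(u)=o(1)\,w$ because $g'(0)=0$. So $|\sigma-\sigma^0|\le o(1)\,w$ everywhere. By (6.4),
$$\mathcal B_\eta(\sigma)=\mathcal B_\eta(\sigma^0)+o(L^{-\beta-1}).$$

Finally, $\eta$ equals $1$ on the balls around $\Xi_-$ and $0$ on those around $\Xi_+$. Hence
$$\mathcal B_\eta(\sigma^0)=\sum_{\xi\in\Xi_-,\,\tilde\xi\in\Xi_+}\iint\sigma_\xi(x)\sigma_{\tilde\xi}(y)\,\nabla G(\xi-\tilde\xi+x-y)\,dx\,dy .$$
Statement (b) follows from (2.2) and (6.3).

### 6.3. The balancing identity

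Assume (4.3), and write $b_\xi=b(\rho_\xi)$. By (4.1) and (a), the function
$$Z_\xi(x)=u(\xi+x)-x\cdot b_\xi$$
is smaller than $\delta$ near $\partial B_R$. Thus $\sigma$ is a locally Lipschitz function of $(x,u)$. The local Hölder and Schauder estimates [19], applied finitely many times, give $u\in C^1(\Omega)$. In particular $\phi\sigma$ is Lipschitz with compact support.

We compute $\int\phi\sigma\nabla u$ in two ways. First, $\int_{B_R}k(Z_\xi)\nabla Z_\xi=0$ and $\nabla u(\xi+\cdot)=\nabla Z_\xi+b_\xi$. Therefore
$$\int\phi\,\sigma\nabla u=\sum_{\xi\in\Xi_-}b_\xi\int\rho_\xi-\int\Gamma(u)\nabla\phi .$$

Second, $u=G*\sigma-H$, and the oddness of $\nabla G$ gives
$$\int\phi\,\sigma\,\nabla(G*\sigma)=\mathcal B_\phi(\sigma).$$
To justify this, replace $G$ by $G^\epsilon=\int_\epsilon^\infty e^{-mt}p_t\,dt$, for which the identity follows from Fubini's theorem. On the left, move the derivative onto $\phi\sigma$ and let $\epsilon\to0$. On the right, use $|\nabla G^\epsilon|\le|\nabla G|$ and dominated convergence.

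Equating the two expressions proves (c). ∎

## 7. The reduced problem: proof of Proposition 4.3

We take $\varepsilon_1\le1/2$.

**Lengths of the gaps.** All terms in the first component of $S_J^\tau$ are nonnegative, and their sum is at most $3/2$. The term with $(i,j)=(J,J+1)$ is at least $cM_-^2\ell_{J,1}^{-\beta-1}$. Hence $\ell_{J,1}\ge a_0>0$ for all $J$.

There are at most $r+1$ pairs $i\le J<j$ with $j-i=r+1$, and each of them is at distance at least $\ell_{J,1}+ra_0$. Therefore
$$\frac12\le M_+^2\sum_{r\ge0}(r+1)(\ell_{J,1}+ra_0)^{-\beta-1}.$$
The right side tends to zero as $\ell_{J,1}\to\infty$, so $\ell_{J,1}\le a_1$ for some constant $a_1$. We set $a=a_0/2$ and $\bar a=2a_1$.

**Directions of the gaps.** Let $w_{ij}=\tau_{ij}M_iM_j|P_j-P_i|^{-\beta-2}$. The transverse part of $S_J^\tau$ equals $\sum_IA_{JI}\ell_I'$, where
$$A_{JI}=\sum_{i\le\min(I,J),\ j>\max(I,J)}w_{ij}.$$
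By the bounds just proved,
$$\langle Av,v\rangle=\sum_{i<j}w_{ij}(v_i+\dots+v_{j-1})^2\ge c\,\|v\|_2^2,\qquad0\le A_{JI}\le C(1+|I-J|)^{-\beta}.$$

We need a uniform bound for $A^{-1}$ in the maximum norm. This is a simple case of Jaffard's theorem [17], and we prove it directly. Fix $J_0$ and let $\theta_J=(1+\alpha|J-J_0|)^{-1}$. Then $|1-\theta_J/\theta_I|\le\alpha|I-J|$, and
$$A(\theta v)=\theta\,Av+\mathcal E(\theta v),\qquad\mathcal E_{JI}=A_{JI}(1-\theta_J/\theta_I).$$
Since $\beta>2$, Schur's test gives $\|\mathcal E\|_{2\to2}\le C\alpha$. We fix $\alpha$ with $C\alpha\le c/2$, and obtain
$$|v_{J_0}|\le\|\theta v\|_2\le C\|\theta\,Av\|_2\le C\|Av\|_\infty .$$

Applying this to each transverse coordinate gives $|\ell_J'|\le C\varepsilon_1$. For small $\varepsilon_1$ this is less than $\kappa a_0$. ∎

## 8. The proofs of Theorems 2 and 3

### 8.1. Proof of Theorem 2

By [16], there is a ground state $Q\in H^{2s+1}$ such that the kernel of $(-\Delta)^s-f'(Q)$ in $L^2$ is spanned by $\partial_1Q,\dots,\partial_dQ$. Modify $f$ outside $[0,Q(0)+1]$ so that it is $C^1$ with bounded derivative and equals $-u$ for $u\le0$. Define $\delta$, $k$ and $T$ as in §3, and choose $R$ so that $Q\le\delta/2$ for $|x|\ge R-1$.

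We check Proposition 4.1 with $\mathcal G=\{k(Q)\}$. The map $T$ is differentiable at $k(Q)$, with derivative
$$T'\chi=k'(Q)\big(\psi-x\cdot b(\chi)\big).$$
Here $\psi$ is the bounded solution of $(-\Delta)^s\psi-(f'-k')(Q)\psi=\chi$, and $|\psi|\le C\omega$.

Suppose that $\chi=T'\chi$. Then
$$(-\Delta)^s\psi-f'(Q)\psi=-k'(Q)\,x\cdot b(\chi).$$
Testing against $\nabla Q$ gives $b(\chi)\int k(Q)=0$, so $b(\chi)=0$. Hence $\psi=v\cdot\nabla Q$ for some vector $v$, and $\chi=v\cdot\nabla k(Q)$. But then $0=b(\chi)=-v\int k(Q)$, so $\chi=0$.

Thus $k(Q)$ is an isolated fixed point of index $\pm1$, both in $X$ and in $X_e$. The rest of the proof of Theorem 1 uses (H) only to show that $u<1$. In the present case, Proposition 4.2(a) gives $u\le Q(0)+1$ for small $\varepsilon$ and large $L$. So $u$ solves the original equation. ∎

### 8.2. Proof of Theorem 3

Let $\Theta$ be the rotation by $2\pi/3$ in the $(x_1,x_2)$-plane. The unknowns are scalar gaps $\ell_0,\dots,\ell_{n-1}\in(a,\bar a)$ and profiles $\rho_1,\dots,\rho_n\in\mathcal O\cap X_e$.

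Put $\xi_j=L(\ell_0+\dots+\ell_{j-1})e_1$. The set $\Xi$ consists of $\xi_1,\dots,\xi_n$ and their images under $\Theta$ and $\Theta^2$, which carry the rotated profiles. Then $u$ is invariant under $\Theta$ and even in $x_2,\dots,x_d$. It is therefore enough to impose (4.3) at $\xi_1,\dots,\xi_n$.

For $0\le J<n$, let $\mathcal F_J$ be the flux at $z=\xi_{J+1}-\frac12L\ell_Je_1$. Conditions (C1) and (C2) hold, because the other two rays lie in $\{x_1\le-|x|/2\}$. Condition (C3) holds if $\zeta$ is a cutoff at a sufficiently large radius. We impose
$$\gamma^{-1}L^{\beta+1}\mathcal F_J\cdot e_1=1 .$$

By Proposition 4.2(b), the left side equals, up to $o(1)$, a sum of positive terms indexed by $\Xi_-\times\Xi_+$. One of these terms equals $c_J\ell_J^{-\beta-1}$ times a product of two masses, with $c_J$ between positive constants. It comes from the pair $(\xi_J,\xi_{J+1})$ if $J\ge1$, and from $(\Theta\xi_1,\xi_1)$ if $J=0$. As in §7, we multiply all the other terms by $\tau\in[0,1]$.

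Suppose that all these sums lie in $[1/2,3/2]$. The distinguished terms give $\ell_J\ge a_0$ for all $J$. The $J$-th sum is then at most
$$C\sum_{r\ge0}(r+1)(\ell_J+ra_0)^{-\beta-1},$$
which gives $\ell_J\le a_1$. We take $a=a_0/2$ and $\bar a=2a_1$.

The two homotopies of §4.3 now reduce the system to $\rho_j=T(\rho_j)$ and $c_JM_-^2\ell_J^{-\beta-1}=1$. Its degree is nonzero by Proposition 4.1, so there is a solution for every $n$.

For $1\le j<n$, Proposition 4.2(c) gives $b(\rho_j)\cdot e_1=0$. The other components of $b(\rho_j)$ vanish by evenness. Letting $n\to\infty$ as in §4.4 completes the proof. ∎

## 9. Further comments and open questions

### 9.1. The role of the aperture

Unboundedness from below does not by itself imply multiplicity. A tilted half-space is an epigraph unbounded from below, and uniqueness holds there by [4] after a rotation. Some further condition, such as (A), is therefore needed.

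The Corollary shows that (A) is sharp among circular cones. In the plane these are all the wedges.

### 9.2. Cases not covered

Our argument does not treat epigraphs which descend sublinearly. A chain pushed by the boundary bends through a fixed angle, and would eventually meet such a boundary. We do not know whether uniqueness holds in this case.

For $d\ge3$ there are also conical epigraphs, such as those with three valleys, which lie in no half-space and contain no line. Theorem 3 suggests that they carry solutions with three ends. A proof would require control of the junction without symmetry.
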